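# A short proof of the classification of Killing forms on 2-step nilpotent Lie groups with centre of dimension at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Barco and Moroianu classified the left-invariant Killing forms on Riemannian 2-step nilpotent Lie groups whose centre has dimension at most two. We give a short elementary proof of the whole classification. The main simplification comes from combining the two structure maps into one complex operator. The hardest step of the known proof then reduces to the fact that a 2-form vanishes after three contractions.

## 1. Introduction

A $k$-form $\alpha$ on a Riemannian manifold is a *Killing form* [7] if

$$\nabla_u\alpha=\tfrac1{k+1}\,\iota_u\,d\alpha\qquad\text{for every vector }u,$$

where $\iota_u$ is contraction with $u$. Throughout, $k\ge1$.

Let $N$ be a simply connected, non-abelian, 2-step nilpotent Lie group with a left-invariant Riemannian metric. Write its Lie algebra as $\mathfrak n=\mathfrak v\oplus\mathfrak z$, where $\mathfrak z$ is the centre and $\mathfrak v=\mathfrak z^\perp$. The metric identifies left-invariant forms with elements of $\Lambda\mathfrak n$.

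An orthonormal basis $(z_t)$ of $\mathfrak z$ determines skew-symmetric endomorphisms $A_t$ of $\mathfrak v$ and 2-forms $\omega_t\in\Lambda^2\mathfrak v$ by

$$[x,y]=\sum_t\langle A_tx,y\rangle z_t,\qquad \iota_x\omega_t=A_tx\qquad(x,y\in\mathfrak v).$$

Since $\mathfrak v$ contains no non-zero central vector,

$$\bigcap_t\ker A_t=0,\qquad\text{equivalently}\qquad\sum_t\operatorname{Im}A_t=\mathfrak v.\tag{1}$$

We call $\mathfrak n$ *reducible* if it is an orthogonal direct sum $\mathfrak n_1\oplus\mathfrak n_2$ of non-zero ideals. Suppose this holds and $\dim\mathfrak z=2$. Each $\mathfrak n_t$ is nilpotent and so has non-zero centre. This centre must be a line, and we always choose $z_t$ to span it. Then $A_t$ is invertible on $\mathfrak v\cap\mathfrak n_t$ and zero on its orthogonal complement. Hence $A_1A_2=A_2A_1=0$, and $z_t\wedge\omega_t^p\ne0$ exactly when $2p+1\le\dim\mathfrak n_t$.

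**Theorem** (del Barco–Moroianu [4, Theorems 5.3, 6.2 and 6.6]). *The space of left-invariant Killing forms of positive degree on $N$ has the following basis.*

**(a)** *If $\dim\mathfrak z=1$: the forms $z_1\wedge\omega_1^p$ with $1\le 2p+1\le\dim\mathfrak n$.*

**(b)** *If $\dim\mathfrak z=2$ and $\mathfrak n$ is irreducible: $z_1$, $z_2$ and the volume form, together with*

- *one 2-form, if $\mathfrak n$ has an orthogonal bi-invariant complex structure;*
- *the 3-form $z_1\wedge\omega_1+z_2\wedge\omega_2$, if $N$ is naturally reductive.*

*In particular, every left-invariant Killing $k$-form with $4\le k\le\dim\mathfrak n-1$ vanishes.*

**(c)** *If $\dim\mathfrak z=2$ and $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$ is reducible: $z_1$, $z_2$, the volume form, and the forms $z_t\wedge\omega_t^p$ with $t=1,2$ and $3\le2p+1\le\dim\mathfrak n_t$.*

### Previous work

Killing 2-forms on these groups were studied by Barberis, Dotti and Santillán [2] and by Andrada and Dotti [1]. Del Barco and Moroianu settled degrees 2 and 3 for any centre in [3], and proved the theorem above in [4]. See [6] for a survey. I know of no proof other than the one in [4].

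The core of that proof is [4, Proposition 6.3]. It is proved by studying the Lie algebra generated by $A_1$ and $A_2$, establishing two injectivity lemmas, constructing a third operator, and deriving quaternion-type relations. The reducible case uses the de Rham decomposition, a splitting theorem for Killing forms on products, and the Berger–Simons holonomy theorem. Case (a) has a separate induction, and degrees 2 and 3 in case (b) are taken from [3].

### What is new

The contribution of this paper is the proof.

- Proposition 1 replaces [4, Proposition 6.3] by two short arguments with the single operator $A_1+iA_2$.
- Proposition 2 treats the remaining components by comparing coefficients. The same two relations handle all degrees, reducible and irreducible algebras, and case (a).

No decomposition theorem, holonomy theory or result of [3, 4] is used. The Killing forms are determined directly from Koszul's formula. We quote only Gordon's criterion [5], at the end, to translate the condition $[A_1,A_2]=0$ into "naturally reductive".

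Three ideas are retained from [4]: splitting the equations by parity, applying the derivations $A_{t*}$ to them, and beginning the odd case by showing that $A_1$ and $A_2$ commute.

## 2. The equations

Until the last paragraph of Section 5 we assume $\dim\mathfrak z=2$. We do not assume irreducibility.

For a skew-symmetric endomorphism $B$, let $B_*$ be its extension to the exterior algebra as a derivation, and let $\omega_B$ be the 2-form with $\iota_x\omega_B=Bx$. We use the standard rules

$$B_*\iota_x=\iota_xB_*+\iota_{Bx},\qquad B_*\omega_{B'}=\omega_{[B,B']}.\tag{2}$$

Extend $A_t$ by zero on $\mathfrak z$. For $x,y\in\mathfrak v$, Koszul's formula gives

$$\nabla_xy=\tfrac12[x,y],\qquad\nabla_xz_t=\nabla_{z_t}x=-\tfrac12A_tx,\qquad\nabla_{z_s}z_t=0.$$

Also $dx=0$ and $dz_t=-\omega_t$. Therefore, on $\Lambda\mathfrak n$,

$$-2\nabla_{z_t}=A_{t*},\qquad-2\nabla_x=\sum_t\big(A_tx\wedge\iota_{z_t}-z_t\wedge\iota_{A_tx}\big),\qquad d=-\sum_t\omega_t\wedge\iota_{z_t}.\tag{3}$$

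Write a $k$-form as

$$\alpha=\beta+z_1\wedge\gamma_1+z_2\wedge\gamma_2+z_1\wedge z_2\wedge\delta,\qquad\beta,\gamma_1,\gamma_2,\delta\in\Lambda\mathfrak v,$$

and put $c=2/(k+1)$. The Killing equation is $-2\nabla_u\alpha=\iota_u(-c\,d\alpha)$. By (3),

$$-c\,d\alpha=\rho+z_1\wedge\sigma_1+z_2\wedge\sigma_2,$$

where

$$\rho=c\,(\omega_1\wedge\gamma_1+\omega_2\wedge\gamma_2),\qquad\sigma_1=-c\,\omega_2\wedge\delta,\qquad\sigma_2=c\,\omega_1\wedge\delta.$$

For $u=z_t$ the Killing equation reads $A_{t*}\alpha=\sigma_t$. For $u=x\in\mathfrak v$ it reads

$$\begin{aligned}
&A_1x\wedge\gamma_1+A_2x\wedge\gamma_2+z_1\wedge z_2\wedge(\iota_{A_1x}\gamma_2-\iota_{A_2x}\gamma_1)\\
&\quad-z_1\wedge(\iota_{A_1x}\beta-A_2x\wedge\delta)-z_2\wedge(\iota_{A_2x}\beta+A_1x\wedge\delta)\\
&=\iota_x\rho-z_1\wedge\iota_x\sigma_1-z_2\wedge\iota_x\sigma_2 .
\end{aligned}$$

Extend the inner product and the contraction complex *bilinearly* to $\mathfrak v_{\mathbb C}$, and set

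$$A=A_1+iA_2,\qquad\omega=\omega_A=\omega_1+i\omega_2,\qquad\sigma=\sigma_1+i\sigma_2=ic\,\omega\wedge\delta,$$

$$L(y)=\iota_y\beta+i\,y\wedge\delta\qquad(y\in\mathfrak v_{\mathbb C}).$$

Now compare the coefficients of $1$, $z_1$, $z_2$ and $z_1\wedge z_2$. The form $\alpha$ is Killing if and only if two independent systems hold. The *even system*, for $\beta+z_1\wedge z_2\wedge\delta$, is

$$A_*\delta=0,\qquad A_*\beta=\sigma,\tag{E1}$$

$$L(Ax)=\iota_x\sigma\qquad(x\in\mathfrak v_{\mathbb C}).\tag{E2}$$

The *odd system*, for $z_1\wedge\gamma_1+z_2\wedge\gamma_2$, is

$$A_{s*}\gamma_t=0\qquad(s,t=1,2),\tag{O1}$$

$$\iota_{A_1x}\gamma_2=\iota_{A_2x}\gamma_1\qquad(x\in\mathfrak v),\tag{O2}$$

$$A_1x\wedge\gamma_1+A_2x\wedge\gamma_2=\iota_x\rho\qquad(x\in\mathfrak v).\tag{O3}$$

## 3. The even system

**Proposition 1.** *Let $(\beta,\delta)$ solve the even system.*

1. *If $\sigma\ne0$, then $k=2$ and $A^2=0$.*
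2. *If $\sigma=0$, then $\beta+z_1\wedge z_2\wedge\delta$ is a multiple of the volume form.*

*Proof of 1.* Since $A_*\omega=0$ and $A_*\delta=0$, we have $A_*\sigma=0$. Applying $A_*$ to (E2), and using (2) and (E1), gives

$$L(A^2x)+\iota_{Ax}\sigma=\iota_{Ax}\sigma .$$

So $L(A^2x)=0$. By (E2) at $Ax$, this means

$$\iota_{Ax}\sigma=0\qquad(x\in\mathfrak v_{\mathbb C}).\tag{4}$$

The bilinear form on $\mathfrak v_{\mathbb C}$ is non-degenerate, so (4) says that $\sigma\in\Lambda^kK$, where $K=(\operatorname{Im}A)^\perp=\ker A$. Thus $\sigma$ is a sum of products $x_1\wedge\dots\wedge x_k$ with all $x_j\in K$. Since $\langle\sigma,\bar\sigma\rangle>0$, one of these products pairs non-trivially with $\bar\sigma$. Fix it and put $P=\iota_{x_k}\cdots\iota_{x_1}$. Then $P\bar\sigma$ is a non-zero scalar.

Each $\iota_{x_j}$ kills both $\omega$ and $\sigma$, because $\iota_{x_j}\omega=Ax_j=0$ and $\iota_{x_j}\sigma=L(Ax_j)=0$. On the other hand, $\sigma=ic\,\omega\wedge\delta$ with $\delta$ real, so

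$$\omega\wedge\bar\sigma=-\bar\omega\wedge\sigma .$$

Applying $P$ to this identity gives

$$(P\bar\sigma)\,\omega=-(P\bar\omega)\wedge\sigma .$$

The left side is non-zero, so $P\bar\omega\ne0$. As $\bar\omega$ is a 2-form, $k\le2$. Since $\delta\ne0$ has degree $k-2$, we get $k=2$, and $\delta$ is a scalar. Now (4) reads $ic\,\delta\,A^2x=0$, so $A^2=0$.

*Proof of 2.* Conjugating (E1) gives $\bar A_*\beta=\bar A_*\delta=0$. Hence $\bar A_*L(y)=L(\bar Ay)$, and $\ker L$ is $\bar A$-invariant. By (E2), $\ker L$ contains $\operatorname{Im}A$, so it also contains $\operatorname{Im}(\bar AA)$. The Hermitian adjoint of $A$ is $-\bar A$, so $\operatorname{Im}(\bar AA)=\operatorname{Im}\bar A$. Therefore, by (1),

$$\ker L\supseteq\operatorname{Im}A+\operatorname{Im}\bar A=\mathfrak v_{\mathbb C}.$$

For $y\in\mathfrak v$, the real and imaginary parts of $L(y)=0$ are $\iota_y\beta=0$ and $y\wedge\delta=0$. So $\beta=0$ and $\delta\in\Lambda^{\dim\mathfrak v}\mathfrak v$. ∎

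## 4. The odd system

**Proposition 2.** *Let $\eta=z_1\wedge\gamma_1+z_2\wedge\gamma_2$ be a non-zero solution of the odd system, of degree $k\ge2$. Then $[A_1,A_2]=0$ and $k=2p+1$ is odd. Moreover:*

1. *If $\mathfrak n$ is irreducible, then $k=3$ and $\eta$ is a multiple of $z_1\wedge\omega_1+z_2\wedge\omega_2$.*
2. *If $\mathfrak n$ is reducible, then $\eta$ is a linear combination of $z_1\wedge\omega_1^p$ and $z_2\wedge\omega_2^p$.*

*Proof.* **Step 1: $A_1$ and $A_2$ commute.** By symmetry, assume $\gamma_1\ne0$. Put $C=[A_1,A_2]$. Apply $A_{1*}$ to (O2) and subtract (O2) at $A_1x$. Likewise, apply $A_{2*}$ to (O3) and subtract (O3) at $A_2x$. By (O1), the results are

$$\iota_{Cx}\gamma_1=0,\qquad Cx\wedge\gamma_1=-\iota_xA_{2*}\rho .$$

Applying $\iota_x\iota_{Cx}$ to the second equation and using the first gives $|Cx|^2\,\iota_x\gamma_1=0$. Since $\gamma_1$ has positive degree, $\iota_x\gamma_1\ne0$ for a dense set of $x$. Hence $C=0$.

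**Step 2: comparing coefficients.** Put the commuting skew-symmetric maps $A_1,A_2$ in simultaneous normal form. By (1), we get an orthonormal basis $e_1,f_1,\dots,e_m,f_m$ of $\mathfrak v$ and *non-zero* vectors $\lambda_a=[e_a,f_a]\in\mathfrak z$ such that

$$\omega_t=\sum_a\langle\lambda_a,z_t\rangle\,\theta_a,\qquad\theta_a=e_a\wedge f_a .$$

Write $\eta=\sum_Mu_M\wedge M$, where $M$ runs over the basis monomials of $\Lambda^{k-1}\mathfrak v$ and $u_M\in\mathfrak z$. Let $(x,x')$ be $(e_a,f_a)$ or $(f_a,-e_a)$, so that $A_tx=\langle\lambda_a,z_t\rangle x'$. Then (O2) and (O3) become

$$\sum_M\det(\lambda_a,u_M)\,\iota_{x'}M=0,\qquad\sum_M\langle\lambda_a,u_M\rangle\,x'\wedge M=\iota_x\rho .\tag{5}$$

In each sum, the non-zero terms involve distinct monomials.

The first equation shows that $u_M\in\mathbb R\lambda_a$ whenever $M$ contains $e_a$ or $f_a$. Suppose $M$ contains exactly one of these two vectors, and take it as $x$. Then $x'\wedge M$ is a non-zero monomial containing $x$, so it does not occur in $\iota_x\rho$. The second equation gives $u_M\perp\lambda_a$, and hence $u_M=0$.

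Thus only the monomials $\theta_S=\bigwedge_{a\in S}\theta_a$ occur. So $k=2p+1$ with $p\ge1$, and

$$\eta=\sum_{|S|=p}u_S\wedge\theta_S,\qquad u_S\in\mathbb R\lambda_a\ \text{ for all }a\in S.\tag{6}$$

For $b\notin S$, the second equation of (5) with $x=e_b$ shows that $\langle u_S,\lambda_b\rangle$ is the coefficient of $\theta_{S\cup\{b\}}$ in $\rho$. It therefore depends only on $S\cup\{b\}$. This gives the exchange relation

$$\langle u_S,\lambda_b\rangle=\langle u_{S'},\lambda_a\rangle\qquad\text{for }a\in S,\ b\notin S,\ S'=(S\setminus\{a\})\cup\{b\}.\tag{7}$$

**Step 3: the irreducible case.** Here the $\lambda_a$ cannot all lie in the union of two perpendicular lines of $\mathfrak z$. Otherwise each line, together with the $e_a,f_a$ whose $\lambda_a$ lies on it, would span an ideal, and these two ideals would split $\mathfrak n$ orthogonally.

Suppose $p\ge2$. Choose $S$ with $u_S\ne0$, fix $a\in S$, and let $\ell=\mathbb Ru_S$. By (6), $\lambda_j\in\ell$ for all $j\in S$. If $\lambda_b\notin\ell$, then $b\notin S$, and $S'$ contains both $b$ and an element of $S$. So (6) gives $u_{S'}\in\mathbb R\lambda_b\cap\ell=0$, and (7) gives $\lambda_b\perp\ell$. Thus every $\lambda_b$ lies in $\ell\cup\ell^\perp$, a contradiction.

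Hence $p=1$. Write $u_{\{a\}}=r_a\lambda_a$. Then (7) reads $(r_a-r_b)\langle\lambda_a,\lambda_b\rangle=0$. If the $r_a$ were not all equal, the sets $\{\lambda_a:r_a=r_1\}$ and $\{\lambda_a:r_a\ne r_1\}$ would span two perpendicular lines in the plane $\mathfrak z$. So they are all equal, and

$$\eta=r_1\sum_a\lambda_a\wedge\theta_a=r_1(z_1\wedge\omega_1+z_2\wedge\omega_2).$$

**Step 4: the reducible case.** Since $A_1A_2=0$, the indices split into two sets $I_1,I_2$ with $\lambda_a=\mu_az_t$ and $\mu_a\ne0$ for $a\in I_t$. By (6), $u_S=0$ unless $S$ lies in one $I_t$. For $S\subseteq I_t$ we may write

$$u_S=r_S\Big(\prod_{a\in S}\mu_a\Big)z_t .$$

Relation (7) gives $r_S=r_{S'}$ for each exchange within $I_t$. Any two $p$-element subsets of $I_t$ are joined by such exchanges, so $r_S$ depends only on $t$. The claim follows from

$$\omega_t^p=p!\sum_{S\subseteq I_t,\ |S|=p}\Big(\prod_{a\in S}\mu_a\Big)\theta_S .\qquad∎$$

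Propositions 1 and 2 already prove the vanishing statement in (b).

## 5. Completion of the proof

It remains to check that the listed forms are Killing, to interpret the conditions $[A_1,A_2]=0$ and $A^2=0$, and to deduce (a).

**Existence.** The volume form is parallel. The following forms solve the odd system, by (2) and $\iota_x\omega_t=A_tx$.

- The form $z_t$, with $\rho=\omega_t$.
- The form $z_1\wedge\omega_1+z_2\wedge\omega_2$ when $[A_1,A_2]=0$, with $\rho=\frac12(\omega_1^2+\omega_2^2)$.
- The form $z_t\wedge\omega_t^p$ when $A_1A_2=A_2A_1=0$, with $\rho=\frac1{p+1}\omega_t^{p+1}$.

**Degree two.** Suppose $A^2=0$, that is, $A_1^2=A_2^2$ and $A_1A_2=-A_2A_1$. Then $A_1$ and $A_2$ have the same kernel, so both are invertible by (1). In particular, this does not happen in the reducible case. The map $J=A_2A_1^{-1}=-A_1^{-1}A_2$ is skew-symmetric and satisfies

$$J^2=-1,\qquad AJ=iA,\qquad JA=-iA.\tag{8}$$

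Take $k=2$, $\beta=\omega_J$ and $\delta=3$. Then $\sigma=2i\omega$, and

$$A_*\beta=\omega_{[A,J]}=\sigma,\qquad L(Ax)=JAx+3iAx=2iAx=\iota_x\sigma .$$

So $\omega_J+3\,z_1\wedge z_2$ is Killing. From any other even solution of degree 2 we can subtract a multiple of this one to make $\delta=0$. The difference then vanishes by Proposition 1. So the even solutions of degree 2 form a line.

We have now proved (c). We have also proved (b), with the conditions $A^2=0$ and $[A_1,A_2]=0$ in place of the two geometric conditions. The next two paragraphs show that they are equivalent.

**Complex structures.** An orthogonal bi-invariant complex structure is a skew-symmetric endomorphism $J$ of $\mathfrak n$ with $J^2=-1$ and $[Ju,w]=J[u,w]$. It preserves $\mathfrak z$, and hence $\mathfrak v$. After replacing $J$ by $-J$ if necessary, $Jz_1=z_2$.

Identify $\mathfrak z$ with $\mathbb C$ by $z_1\mapsto1$ and $z_2\mapsto i$. Then $[x,y]=\langle Ax,y\rangle$, and bi-invariance says exactly that $AJ=iA$ on $\mathfrak v$. Transposing gives $JA=-iA$. Hence $iA^2=AJA=-iA^2$, so $A^2=0$. Conversely, if $A^2=0$, the map $J$ in (8), extended by multiplication by $i$ on $\mathfrak z$, is such a structure.

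**Natural reductivity.** Define a linear map $j:\mathfrak z\to\mathfrak{so}(\mathfrak v)$ by $j(z_t)=A_t$. If $\mathfrak n$ is irreducible, then $j$ is injective, since $\ker j$ splits off as an orthogonal ideal. For injective $j$, Gordon's criterion [5, Theorem 4.8] states that $N$ is naturally reductive if and only if $j(\mathfrak z)$ is a subalgebra of $\mathfrak{so}(\mathfrak v)$ and $j^{-1}\circ\operatorname{ad}_{j(z)}\circ j$ is skew-symmetric for every $z\in\mathfrak z$.

Both conditions hold if $[A_1,A_2]=0$. Conversely, $[A_1,A_2]$ is orthogonal to $A_1$ and $A_2$ for the trace form, which is definite on $\mathfrak{so}(\mathfrak v)$. So it lies in $j(\mathfrak z)$ only if it vanishes. This proves (b).

**One-dimensional centre.** Let $\dim\mathfrak z=1$, and form the orthogonal direct sum of Lie algebras $\mathfrak n\oplus\mathbb Rz_2$. It has two-dimensional centre and $A_2=0$. By (3), an element of $\Lambda\mathfrak n$ is Killing on $\mathfrak n$ if and only if it is Killing on this sum. By (c), the Killing forms of the sum have a basis consisting of $z_2$, the volume form, and the non-zero forms $z_1\wedge\omega_1^p$ with $p\ge0$. A linear combination of these lies in $\Lambda\mathfrak n$ exactly when it omits the first two. This proves (a) and completes the proof of the theorem. ∎
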